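\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Opt}{\mathrm{Opt}}
\allowdisplaybreaks

\title{\textbf{Single-Leg Revenue Management with Arbitrary Advice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm sells $n$ seats to customers from $m$ fare classes who arrive in adversarial order, and it holds a demand forecast that may be wrong. The optimal tradeoff between consistency and competitiveness is known for point forecasts (Balseiro, Kroer and Kumar), and for convex sets of forecasts when $m=2$ (Golrezaei, Jaillet and Zhou). We determine it for every set and every $m$. More generally, we give a necessary and sufficient condition, in terms of a random walk on the fares, for an arbitrary demand-dependent revenue guarantee to be achievable online. A single acceptance rule achieves every such guarantee, and for interval forecasts it takes $O(m^2)$ operations per customer. For point forecasts we show that tolerance to errors is free: every point of the Pareto frontier is attained exactly by an efficient algorithm whose guarantee degrades only linearly in the forecast error. Finally, we prove that the frontier is NP-hard to compute for convex polytopes. With divisible demand and a bounded fare ratio it has a polynomial-time approximation scheme. Unless $\mathrm P=\mathrm{NP}$, there is no fully polynomial scheme in that case, and no scheme at all for unrestricted fares.
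\end{abstract}

\section{Introduction}

An airline with $n$ seats on a flight receives booking requests one at a time, each at one of the fares $f_1<\dots<f_m$. A seat sold cheaply today cannot be sold at a high fare tomorrow, and a seat held back may fly empty. Deciding which requests to accept is the single-leg revenue management problem \citep{talluri2004theory}. With no information about demand, the best competitive ratio for the fare set $F$ is $c(F)=[\sum_{j=1}^m(1-f_{j-1}/f_j)]^{-1}$, where $f_0=0$ \citep{ball2009toward}.

Airlines do have forecasts, but cannot fully trust them. \citet{balseiro2022single} therefore ask for an algorithm that earns a fraction $\gamma$ of the optimum on every instance (competitiveness), and the largest possible fraction $\beta$ when the forecast is right (consistency). Their main theorem solves this problem when the advice is a point forecast of the top $n$ fares. A linear program gives the Pareto frontier, and an algorithm that switches between protection levels attains it.

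A point forecast is almost never exactly right, and two remedies have been proposed. \citet{balseiro2022single} relax their algorithm so that it tolerates errors up to a chosen size, at the price of a loss in competitiveness. \citet{golrezaei2023online} replace the point by a convex set, and find the exact frontier for two fare classes. Three questions remain. What is the frontier for set-valued advice with many fare classes? Must one leave the frontier in order to tolerate errors? When can the frontier be computed efficiently?

We address all three with one tool. Let a price move between neighboring fares as a martingale, and let the adversary send customers only at the current price. On such instances, the firm's revenue plus the value of its unsold seats at that price is a martingale, whatever the firm does. This limits what any algorithm can promise. We show that there is no other limit.

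\subsection{Main Contributions}

We describe a guarantee by a \emph{target}: a function $g$ giving the revenue to be earned when the total demand turns out to be $D$. Consistency on a set, several competing forecasts, and ratios that depend on the forecast error are all targets.

\begin{example}\label{ex:intro}
Take $100$ seats and fares $\{\$100,\$200,\$400\}$, so that $c(F)=1/2$. The forecast is that at least $60$ customers want the low fare, between $20$ and $40$ want the middle fare, and between $30$ and $50$ want the high fare. Solving \eqref{LP} below shows that the best consistency of a $\gamma$-competitive algorithm is
\[
\min\Big\{\frac{42}{47},\ 1-\frac{5\gamma}{13},\ \frac{40-34\gamma}{29}\Big\},\qquad 0\le\gamma\le\tfrac12 .
\]
Thus the airline can keep the optimal worst-case ratio and still earn $79\%$ of the optimum on the whole forecast range.
\end{example}

\textbf{The Frontier for Arbitrary Advice.} For every $m$ and every target, we prove that the target is achievable if and only if the value of an explicit control problem for the random walk is at most $nf_1$. In that case a deterministic one-line rule achieves it (Theorem~\ref{thm:main}). We assume no convexity, monotonicity or continuity.

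\textbf{Interval Advice.} When the forecast is an interval for each class, the control problem reduces to an explicit recursion. The frontier is the value of a linear program with $m+1$ variables, and the optimal algorithm takes $O(m^2)$ operations per customer (Theorem~\ref{thm:interval}). The same method handles any fixed number of interval forecasts, each with its own consistency level. The problem solved by \citet{balseiro2022single} is a special case.

\textbf{Robustness.} Let $A$ be a point forecast, let $\lambda$ be its error, and let $\beta$ be the optimal consistency at level $\gamma$. The relaxed algorithm of \citet{balseiro2022single} has a tolerance $\Lambda$. It earns $\beta\,\Opt-2f_m\lambda$ when $\lambda\le\Lambda$, and its worst-case guarantee drops to $\gamma\,\Opt-f_m(\Lambda+m)$. We remove both the restriction and the loss. Our algorithm is exactly $\gamma$-competitive and earns at least $\beta\,\Opt(A)-f_m\lambda\ge\beta\,\Opt-2f_m\lambda$ on every instance (Theorem~\ref{thm:robust}).

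\textbf{Convex Advice.} It is natural to hope for an efficient Pareto-optimal algorithm for all convex advice and all $m$. We prove that computing the frontier is NP-hard, and so is making the decisions of a deterministic Pareto-optimal algorithm, even when $f_m\le2f_1$ (Theorem~\ref{thm:hard}). On the positive side, for divisible demand we give an approximation scheme that is polynomial in $m$ whenever $c(F)$ is bounded away from zero (Theorem~\ref{thm:ptas}). Unless $\mathrm P=\mathrm{NP}$, the condition on $c(F)$ cannot be dropped and the dependence on the accuracy cannot be made polynomial.

\subsection{Additional Related Work}

\textbf{Single-Leg Revenue Management.} \citet{lan2008revenue} find the optimal competitive ratio when lower and upper bounds on each class are known to hold, which is the case $\gamma=0$ of interval advice. \citet{im2021online} study online knapsack with similar frequency bounds. The work closest to ours, besides \citet{balseiro2022single}, is \citet{golrezaei2023online}. Their model and optimality theorem have two request types, and they also discuss extending their algorithms to more types. They control sales through a protection level that adapts to the demand seen so far. Our rule likewise depends on cumulative demand.

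\textbf{Algorithms with Advice.} The framework goes back to \citet{lykouris2018competitive}. \citet{sun2021pareto} obtain Pareto-optimal algorithms for one-way trading, and \citet{daneshvaramoli2024near} obtain near-optimal ones for online knapsack. \citet{elenter2024overcoming} show that Pareto-optimal one-way trading is brittle: an arbitrarily small error destroys the benefit of the prediction. They propose user-specified performance profiles and decide which are feasible. Our targets are a multidimensional version of their profiles. Theorem~\ref{thm:robust} shows that point advice in revenue management is not brittle.

\textbf{Other Work.} Selling only as much as is needed to keep a guarantee safe is the threat-based principle of \citet{elyaniv2001optimal}. Duality between pathwise guarantees and martingales is familiar in probability. \citet{dawid2011insuring} characterize the functions of a running maximum that a trader can guarantee, and \citet{beiglbock2014martingale} develop Burkholder's method of concave Bellman functions in general. We use these ideas. The new difficulty is that each request limits how much can be sold, and that the guarantee depends on these limits.

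\section{Model}

The firm has $n\in\N$ seats and $m\ge2$ fares $0=f_0<f_1<\dots<f_m$. We write $f=(f_1,\dots,f_m)$ and $\Delta_q=f_q-f_{q-1}$. A request is a pair $(j,s)$ asking for $s\in\K$ seats at fare $f_j$. The choice $\K=\N=\{0,1,\dots\}$ is the \emph{unit model} of \citet{balseiro2022single}, in which $(j,s)$ stands for $s$ consecutive customers. The choice $\K=\R_+$ is the \emph{divisible model} of \citet{golrezaei2023online}. Our results hold in both unless we say otherwise.

\subsection{Advice, Online Algorithms, and Performance Metrics}

An instance is a finite sequence of requests. Its \emph{demand} $D\in\K^m$ lists the total size of the requests in each class. Let $e_j$ be the $j$th unit vector, let $e_0=0$, and let $\vee$ denote the coordinatewise maximum. With $D_{\ge q}=\sum_{j\ge q}D_j$, the clairvoyant revenue is
\[
\Opt(D)=\sum_{q=1}^m\Delta_q\min\{n,D_{\ge q}\}.
\]
It satisfies $0\le\Opt(E)-\Opt(D)\le f\cdot(E-D)$ whenever $E\ge D$.

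An online algorithm, possibly randomized, sells an amount $w\in[0,s]$ to each request without knowing the later ones. It sells at most $n$ seats in total. As in the two papers above, $w$ may be fractional.

\begin{definition}
A \emph{target} is a function $g:\K^m\to\R$ with $0\le g\le\Opt$. An algorithm \emph{achieves} $g$ if, for every $D$, its expected revenue is at least $g(D)$ on every instance with demand $D$.
\end{definition}

\begin{definition}
An \emph{advice} is a set $\C\subseteq\R_+^m$. An algorithm is $\beta$-consistent on $\C$ and $\gamma$-competitive if it achieves
\[
g_{\beta,\gamma}(D)=\max\{\gamma,\ \beta\cdot\mathbf 1(D\in\C)\}\cdot\Opt(D).
\]
For $\gamma\in[0,c(F)]$, let $\beta(\C,\gamma)$ be the supremum of the $\beta\in[0,1]$ for which $g_{\beta,\gamma}$ is achievable.
\end{definition}

The \emph{point advice} of \citet{balseiro2022single} is a vector $A\in\N^m$ with $\sum_jA_j=n$. If $\ell$ is the lowest class with $A_\ell\ge1$, they measure its error by
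\[
\lambda(D,A)=(A_\ell-D_\ell)^++\sum_{j>\ell}|A_j-D_j| .
\]
The corresponding set is $\C=\{D:\lambda(D,A)=0\}$, and we write $\beta(A,\gamma)$ for its frontier.

\begin{remark}
In the unit model, standard randomized rounding removes fractional sales. Draw $\Theta$ uniformly from $(0,1)$, and accept a customer when cumulative fractional sales cross a point of $\Theta+\mathbb Z$. This sells at most $n$ seats and preserves expected revenue.
\end{remark}

\section{The Consistency-Competitiveness Pareto Frontier}\label{sec:pareto}

Fix a target $g$. In Subsection~\ref{subsec:hard} we define a family of random instances. In Subsection~\ref{subsec:upper} we derive from them a necessary condition for achieving $g$, and in Subsection~\ref{subsec:alg} we show that it is sufficient.

\subsection{Hard Instances}\label{subsec:hard}

The \emph{fare walk} $(X_t)$ is the Markov chain on $\{0,\dots,m\}$ that is absorbed at $0$ and $m$, and otherwise moves from $k$ to $k+1$ with probability $\pi_k=\Delta_k/(\Delta_k+\Delta_{k+1})$ and to $k-1$ with probability $1-\pi_k$. Let $\tau$ be the absorption time. The price $f_{X_t}$ is a martingale, so from $k$ the walk reaches $q>k$ with probability $f_k/f_q$.

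An adversary watches the walk. At each time $t<\tau$ it sends one request of class $X_t$, whose size may depend on $X_0,\dots,X_t$ and may be zero. If the demand at absorption is $D$, the adversary is paid
\[
\hat g(D)=\sup_{E\ge D}\{g(E)-f\cdot(E-D)\}\quad\text{if }X_\tau=0,
\qquad
\bar g(D)=\sup_{E\ge D}g(E)\quad\text{if }X_\tau=m .
\]
The quantity $\hat g(D)$ is the revenue the firm must already hold, even if it could accept every future request. Note that $g\le\hat g\le\min\{\Opt,\bar g\}$ and $\bar g\le nf_m$. In particular $\hat g(0)=0$.

\begin{definition}
The \emph{value} $V_k(D)$ of $g$ is the supremum of the adversary's expected payoff when the walk starts at $k$ and the initial demand is $D$.
\end{definition}

For a family $W=(W_0,\dots,W_m)$ of bounded functions with $W_0=\hat g$ and $W_m=\bar g$, define $\T W$ by keeping these two functions and setting
\begin{equation}\label{eq:bellman}
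(\T W)_k(D)=\sup_{s\in\K}\big\{\pi_kW_{k+1}(D+se_k)+(1-\pi_k)W_{k-1}(D+se_k)\big\},\qquad 0<k<m .
\end{equation}
By induction on $T$, the iterate $\T^TW$ is the value of the problem that is stopped after $T$ steps and pays $W_{X_T}$ at the current demand. Since $\Pr(\tau>T)\to0$, we have $\T^TW\to V$ uniformly for every such $W$. Hence $V$ is the unique bounded solution of $V=\T V$.

\subsection{Martingale-based Upper Bound}\label{subsec:upper}

Suppose the firm has seen demand $D$, has earned $R$, and has $y\ge0$ seats left. Call the state $(D,R,y)$ \emph{safe} if some algorithm started from it meets the target on every continuation, including the empty one. We may take this algorithm to be deterministic, because replacing each random sale by its mean preserves feasibility and expected revenue.

Run the algorithm against any adversary whose walk starts at $k$, and let $R_t$ and $y_t$ be its revenue and unsold seats at time $t$. Put $Z_t=R_t+y_tf_{X_t}$. A sale at the current price does not change $Z_t$, and a step of the walk does not change its conditional mean. So $Z_t$ is a bounded martingale, and $\E Z_\tau=R+yf_k$.

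Let $D'$ be the demand at absorption. The instance can be continued to any demand $E\ge D'$, and the continuation earns at most $\min\{f\cdot(E-D'),\,y_\tau f_m\}$. Safety therefore gives $R_\tau\ge\hat g(D')$ and $R_\tau+y_\tau f_m\ge\bar g(D')$. At either end of the walk, $Z_\tau$ is at least the adversary's payoff. We have proved the following.

\begin{lemma}\label{lem:upper}
If $(D,R,y)$ is safe, then $R+yf_k\ge V_k(D)$ for $k=0,\dots,m$.
\end{lemma}

\subsection{Optimal Algorithm}\label{subsec:alg}

Lemma~\ref{lem:upper} says that the line $p\mapsto R+yp$ must lie above the points $(f_k,V_k(D))$. A sale at fare $f_j$ rotates this line about its point at $p=f_j$, raising it on the left and lowering it on the right. Algorithm~\ref{alg:main} rotates it just enough to clear the points on the left. Two properties ensure that this is possible, and that the points on the right stay below the line.

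\begin{definition}
A family $W=(W_0,\dots,W_m)$ of bounded functions on $\K^m$ is a \emph{potential} if:
\begin{itemize}
\item[(P1)] for each $D$, the piecewise linear function $f_k\mapsto W_k(D)$ is concave and nondecreasing;
\item[(P2)] $W_k(D+se_j)\le W_k(D)+s\,(f_j-f_k)^+$ for all $k$, $D$ and all requests $(j,s)$.
\end{itemize}
\end{definition}

\begin{algorithm}[ht]
\caption{Minimal Rotation}\label{alg:main}
\textbf{Input:} A potential $W$. \quad \textbf{Initialize:} $D=0$, $R=0$, $y=n$.

\textbf{For} each request $(j,s)$:
\begin{enumerate}
\item Set $D\leftarrow D+se_j$.
\item Sell $\displaystyle w=\max_{0\le k<j}\frac{(W_k(D)-R-yf_k)^+}{f_j-f_k}$ seats. Set $R\leftarrow R+wf_j$ and $y\leftarrow y-w$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Let $W$ be a potential. Suppose that $R+yf_k\ge W_k(D)$ for all $k$ before a request $(j,s)$. Then the sale of Algorithm~\ref{alg:main} satisfies $w\le\min\{s,y\}$, and the same inequalities hold after it. They hold initially if $W_0(0)=0$ and $W_1(0)\le nf_1$.
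\end{lemma}

The basic example of a potential is
\begin{equation}\label{eq:B}
B_k(D)=nf_m-\sum_{q>k}\Delta_q\Big(1-\frac{f_k}{f_q}\Big)(n-D_{\ge q})^+ ,
\end{equation}
which has $B_0=\Opt$ and $B_m=nf_m$. Define $W^0$ by $W^0_0=\hat g$ and $W^0_k=\min\{B_k,\bar g\}$ for $k\ge1$.

\begin{lemma}\label{lem:potential}
Every iterate $W^T=\T^TW^0$ is a potential, and so is $V$. For $\gamma\in[0,1]$, the value of the target $\gamma\,\Opt$ is $\gamma B$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:pareto}. Together they give our main result.

\begin{theorem}\label{thm:main}
A target $g$ is achievable if and only if $V_1(0)\le nf_1$, and in that case Algorithm~\ref{alg:main} with $W=V$ achieves it. More generally, a state $(D,R,y)$ is safe if and only if $R+yf_k\ge V_k(D)$ for all $k$.

In particular, for every advice $\C$ and every $\gamma\in[0,c(F)]$, the number $\beta(\C,\gamma)$ is the largest $\beta\le1$ for which the value of $g_{\beta,\gamma}$ satisfies $V_1(0)\le nf_1$, and Algorithm~\ref{alg:main} attains it.
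\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:upper}. By Lemmas~\ref{lem:alg} and~\ref{lem:potential}, the algorithm is feasible and maintains the inequalities. The one with $k=0$ reads $R\ge\hat g(D)\ge g(D)$. The largest $\beta$ exists because $V_1(0)$ is $nf_m$-Lipschitz in $\beta$.
\end{proof}

For instance, $B_1(0)=nf_1/c(F)$, so the target $\gamma\,\Opt$ recovers the theorem of \citet{ball2009toward}.

\begin{remark}\label{rem:dp}
In the unit model, suppose that $g$ depends only on the counts $\min\{D_j,\bar n\}$. Then so does $V$. Equation~\eqref{eq:bellman} says that $V_k(D)$ is the larger of $\pi_kV_{k+1}(D)+(1-\pi_k)V_{k-1}(D)$ and $V_k(D+e_k)$, the latter being omitted if $D_k\ge\bar n$. Thus $V(D)$ is the upper concave envelope of $(0,\hat g(D))$, $(f_m,\bar g(D))$ and the points $(f_k,V_k(D+e_k))$ with $0<k<m$ and $D_k<\bar n$. Working downward in $D$ computes $\hat g$, $\bar g$ and $V$ in $O(m(\bar n+1)^m)$ operations.
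\end{remark}

\section{Interval Advice}\label{sec:interval}

We now give the firm $K$ forecasts. Forecast $a$ is a box $\{D:L^a\le D\le U^a\}$ with a required consistency $\beta_a\in[0,1]$. Here $L^a\le U^a$ have entries in $\K$, except that upper bounds may be infinite. For $S\subseteq[K]$, let $g^S$ be the target that asks for $\gamma$-competitiveness and for $\beta_a$-consistency on each box $a\in S$. Let $V^S$ be its value, so that $V^\emptyset=\gamma B$.

A box with $D\not\le U^a$ can no longer be reached from $D$, and deleting it from $S$ does not change $V^S(D)$. So suppose that $S\neq\emptyset$ and $D\le U^a$ for all $a\in S$. Since $\beta\,\Opt(E)-f\cdot E$ is nonincreasing in $E$ for $\beta\le1$,
\begin{equation}\label{eq:boxpay}
\begin{aligned}
\hat g^S(D)&=\max\Big\{\gamma\,\Opt(D),\ \max_{a\in S}\big[\beta_a\Opt(D\vee L^a)-f\cdot(L^a-D)^+\big]\Big\},\\
\bar g^S(D)&=\max\Big\{\gamma nf_m,\ \max_{a\in S}\beta_a\Opt(U^a)\Big\}.
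\end{aligned}
\end{equation}
Let $N_j=\min_{a\in S}U^a_j$ if this is finite, and $N_j=\max\{n,\max_{a\in S}L^a_j\}$ otherwise. Put
\[
N^{(k)}=(N_1,\dots,N_k,0,\dots,0),\qquad D^{(k)}=D\vee N^{(k)},\qquad \mu_{ki}=\frac{f_k-f_i}{f_{k+1}-f_i}\quad(0\le i\le k<m).
\]
The adversary loses nothing by filling each class it visits up to $N_j$. Its only real decision is when to overflow a box. If the highest class visited is $k$, it does so once the walk has fallen to some threshold $i$, and $\mu_{ki}$ is the probability of reaching $k+1$ first.

\begin{theorem}\label{thm:interval}
Let $z_{k0}=\hat g^S(D^{(k)})$, and let $z_{ki}=\max_{a\in S}V_i^{S\setminus\{a\}}(D^{(k)})$ for $1\le i\le k$. Then $V^S_m(D)=\bar g^S(D)$ and
\begin{equation}\label{eq:rec}
V^S_k(D)=\max_{0\le i\le k}\big\{\mu_{ki}V^S_{k+1}(D)+(1-\mu_{ki})z_{ki}\big\},\qquad 0\le k<m .
\end{equation}
Consequently, testing achievability takes $O(K!\,m^{K+1})$ arithmetic operations, and so does each decision of Algorithm~\ref{alg:main}. For a single box this is $O(m^2)$.
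\end{theorem}

The proof is in Appendix~\ref{app:interval}. For a single box $\C=[L,U]$, the right side of \eqref{eq:rec} is nondecreasing in $V_{k+1}$. Hence $\beta(\C,\gamma)$ is the optimal value of
\begin{equation}\label{LP}\tag{LP}
\begin{aligned}
\max_{\beta\le1,\ v}\quad&\beta\\
\text{s.t.}\quad&v_1\le nf_1,\qquad v_m\ge\gamma nf_m,\qquad v_m\ge\beta\,\Opt(U),\\
&v_k\ge\mu_{ki}v_{k+1}+(1-\mu_{ki})\,\gamma B_i(N^{(k)})&&1\le k<m,\ 0\le i\le k,\\
&v_k\ge\mu_{k0}v_{k+1}+(1-\mu_{k0})\Big(\beta\,\Opt(N^{(k)}\vee L)-\sum_{j>k}f_jL_j\Big)&&1\le k<m .
\end{aligned}
\end{equation}

Point advice is the box with $L=A$, $U_j=\infty$ for $j\le\ell$, and $U_j=A_j$ for $j>\ell$. There $N_j=n$ for $j\le\ell$ and $N_j=A_j$ for $j>\ell$. Our adversary then follows the advice up to some class and afterwards floods. This is the shape of the hard instances found by \citet{balseiro2022single}.

\section{Robustness}\label{sec:robust}

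The target $g_{\beta,\gamma}$ promises only the ratio $\gamma$ as soon as a single unexpected customer arrives. For point advice, we show that a much stronger promise can be kept without moving off the frontier.

\begin{theorem}\label{thm:robust}
For every point advice $A$ and every $\gamma\in[0,c(F)]$, there is a potential with which Algorithm~\ref{alg:main} earns at least
\[
\max\big\{\gamma\,\Opt(D),\ \ \beta(A,\gamma)\,\Opt(A)-f_m\,\lambda(D,A)\big\}
\]
on every instance with demand $D$. After \eqref{LP} has been solved once, each decision takes $O(m^2)$ operations.
\end{theorem}

Since $\Opt(D)\le\Opt(A)+f_m\lambda(D,A)$, the revenue is also at least $\beta(A,\gamma)\Opt(D)-2f_m\lambda(D,A)$. No coefficient smaller than $f_m$ works in the theorem for all $A$ and $\gamma$: take $A=ne_m$, $\gamma=0$ and the empty instance.

The potential is a modification of \eqref{eq:rec}. Let $H=\beta(A,\gamma)\Opt(A)$, and define the following functions of $D$:
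\[
\xi=\sum_{j>\ell}(D_j-A_j)^+,\qquad h_k=H-\sum_{j>k}f_j(A_j-D_j)^+,\qquad o_k=\gamma\,\Opt(D+ne_k).
\]
Here $\xi$ counts unexpected customers. The number $h_k$ is the revenue needed for consistency once the predicted customers of classes up to $k$ have passed, and $o_k$ is the revenue needed for competitiveness after a flood of class $k$. Set
\begin{equation}\label{eq:smooth}
\begin{gathered}
z_{k0}=\max\big\{\gamma\,\Opt(D^{(k)}),\ \min\{h_k,o_k\},\ h_k-f_m\xi\big\},\qquad z_{ki}=\gamma B_i(D^{(k)})\quad(1\le i\le k),\\
W_m=\max\{\gamma nf_m,\ H-f_m\xi\},\qquad W_k=\max_{0\le i\le k}\big\{\mu_{ki}W_{k+1}+(1-\mu_{ki})z_{ki}\big\}\quad(0\le k<m).
\end{gathered}
\end{equation}
When $\xi=0$ this is exactly \eqref{eq:rec}, so the initial condition holds. The work lies in proving (P2). We show in Appendix~\ref{app:robust} that an unexpected customer is worth no more to the adversary than a suitable lottery between sending nobody and sending a flood.

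\section{Convex Advice}\label{sec:convex}

Theorem~\ref{thm:main} applies to every advice, but Remark~\ref{rem:dp} takes time exponential in $m$. In this section we ask whether convexity of the advice is enough for an efficient algorithm.

\subsection{Hardness}

In the \emph{$\epsilon$-frontier problem} we are given $n$, $F$, a polytope $\C$ described by linear inequalities, and a pair $(\beta,\gamma)$. We must answer yes if $g_{\beta,\gamma}$ is achievable, and no if $(1-\epsilon)g_{\beta,\gamma}$ is not.

\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, none of the following exists.
\begin{enumerate}
\item An algorithm for the $\epsilon$-frontier problem that is polynomial in the input size and $1/\epsilon$, even for $f_m\le2f_1$.
\item A polynomial-time algorithm for the $10^{-3}$-frontier problem, even for $f_k=2^k$.
\item A deterministic online algorithm that, given a polytope $\C$ and $\gamma\le c(F)$, is $\gamma$-competitive and $\beta(\C,\gamma)$-consistent and makes each decision in polynomial time, even for $f_m\le2f_1$.
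\end{enumerate}
\end{theorem}

In Appendix~\ref{app:hard} we associate a polytope with each graph and compute $V_1(0)$ exactly. It is an affine function of the independence number of the graph.

\subsection{An Approximation Scheme}

Consider the divisible model and a target $g(D)=\max\{\beta_a\Opt(D):a\in[K],\ D\in\C_a\}$, where the $\C_a\subseteq\R^m_+$ are rational polyhedra, $\beta_a\in[0,1]$ and $\C_1=\R^m_+$. The case $K=2$ is $g_{\beta,\gamma}$.

\begin{theorem}\label{thm:ptas}
For every $\epsilon\in(0,1)$ there is a procedure that either correctly reports that $g$ is not achievable, or runs an online algorithm that achieves $(1-\epsilon)^2g$. The initial test and each decision solve at most $mK^{2^T}$ linear programs, where $T=O(\epsilon^{-6}c(F)^{-3})$. Each has size $2^T$ times a polynomial in $T$ and the input size.
\end{theorem}

Since $1/c(F)\le1+\ln(f_m/f_1)$, this is a polynomial-time approximation scheme when $K$ and the fare ratio are bounded, however many classes there are. The idea is to merge nearby fares, so that the walk is absorbed quickly, and to use the iterate $W^T$ in place of $V$. Because $W^T$ is itself a potential, errors do not accumulate from one request to the next. The proof is in Appendix~\ref{app:ptas}.

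\section{Conclusion and Future Work}

We have characterized all demand-dependent revenue guarantees for a single leg. The characterization gives efficient optimal algorithms for interval advice, tolerance to errors at no cost for point advice, and both hardness and approximation results for convex advice.

Several questions remain open. Our approximation scheme is doubly exponential in a polynomial of $1/\epsilon$, so it is not a practical method. Our reduction uses $\gamma>0$, and does not settle the complexity of fully trusted convex advice. We do not know whether Theorem~\ref{thm:robust} extends to all boxes. Finally, our argument uses the fact that a single resource has a one-dimensional price, and networks will need a new idea.

\begin{thebibliography}{99}\small
\bibitem[Ball and Queyranne(2009)]{ball2009toward} M.~O. Ball and M.~Queyranne. Toward robust revenue management: Competitive analysis of online booking. \emph{Operations Research}, 57(4):950--963, 2009.
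\bibitem[Balseiro et~al.(2022)]{balseiro2022single} S.~R. Balseiro, C.~Kroer, and R.~Kumar. Single-leg revenue management with advice. arXiv:2202.10939, 2022. Journal version in \emph{Operations Research}, doi:10.1287/opre.2022.0363.
\bibitem[Beiglb\"ock and Nutz(2014)]{beiglbock2014martingale} M.~Beiglb\"ock and M.~Nutz. Martingale inequalities and deterministic counterparts. \emph{Electronic Journal of Probability}, 19, 2014.
\bibitem[Daneshvaramoli et~al.(2024)]{daneshvaramoli2024near} M.~Daneshvaramoli, H.~Karisani, A.~Lechowicz, B.~Sun, C.~Musco, and M.~Hajiesmaili. Near-optimal consistency-robustness trade-offs for learning-augmented online knapsack problems. arXiv:2406.18752, 2024.
\bibitem[Dawid et~al.(2011)]{dawid2011insuring} A.~P. Dawid, S.~de~Rooij, G.~Shafer, A.~Shen, N.~Vereshchagin, and V.~Vovk. Insuring against loss of evidence in game-theoretic probability. \emph{Statistics \& Probability Letters}, 81(1):157--162, 2011.
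\bibitem[Elenter et~al.(2024)]{elenter2024overcoming} A.~Elenter, S.~Angelopoulos, C.~D\"urr, and Y.~Lefki. Overcoming brittleness in Pareto-optimal learning-augmented algorithms. In \emph{NeurIPS}, 2024.
\bibitem[El-Yaniv et~al.(2001)]{elyaniv2001optimal} R.~El-Yaniv, A.~Fiat, R.~M. Karp, and G.~Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica}, 30(1):101--139, 2001.
\bibitem[Golrezaei et~al.(2023)]{golrezaei2023online} N.~Golrezaei, P.~Jaillet, and Z.~Zhou. Online resource allocation with convex-set machine-learned advice. arXiv:2306.12282, 2023. Journal version in \emph{Operations Research}, 2026, doi:10.1287/opre.2023.0338.
\bibitem[H{\aa}stad(2001)]{hastad2001some} J.~H{\aa}stad. Some optimal inapproximability results. \emph{Journal of the ACM}, 48(4):798--859, 2001.
\bibitem[Im et~al.(2021)]{im2021online} S.~Im, R.~Kumar, M.~Montazer Qaem, and M.~Purohit. Online knapsack with frequency predictions. In \emph{NeurIPS}, 2021.
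\bibitem[Lan et~al.(2008)]{lan2008revenue} Y.~Lan, H.~Gao, M.~O. Ball, and I.~Karaesmen. Revenue management with limited demand information. \emph{Management Science}, 54(9):1594--1609, 2008.
\bibitem[Lykouris and Vassilvitskii(2018)]{lykouris2018competitive} T.~Lykouris and S.~Vassilvitskii. Competitive caching with machine learned advice. In \emph{ICML}, 2018.
\bibitem[Sun et~al.(2021)]{sun2021pareto} B.~Sun, R.~Lee, M.~Hajiesmaili, A.~Wierman, and D.~H.~K. Tsang. Pareto-optimal learning-augmented algorithms for online conversion problems. In \emph{NeurIPS}, 2021.
\bibitem[Talluri and van Ryzin(2004)]{talluri2004theory} K.~T. Talluri and G.~J. van Ryzin. \emph{The Theory and Practice of Revenue Management}. Springer, 2004.
\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:pareto}}\label{app:pareto}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Let $D'=D+se_j$ and $k<j$. By (P2), $W_k(D')\le R+yf_k+s(f_j-f_k)$, so $w\le s$. By (P1) and (P2),
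\[
W_k(D')\le W_j(D')\le W_j(D)\le R+yf_k+y(f_j-f_k),
\]
so $w\le y$.

After the sale, the slack in the $k$th inequality is $G_k=R+yf_k+w(f_j-f_k)-W_k(D')$. It is nonnegative for $k<j$ by the choice of $w$, and for $k=j$ by (P2). If $w=0$, then (P2) also gives $G_k\ge0$ for $k>j$. If $w>0$, then $G_i=0$ for some $i<j$. The function $f_k\mapsto G_k$ is convex by (P1), vanishes at $f_i$, and is nonnegative at $f_j>f_i$. It is therefore nonnegative to the right of $f_j$.

Finally, if $W_0(0)=0$ and $W_1(0)\le nf_1$, concavity gives $W_k(0)\le nf_k$ for all $k$.
\end{proof}

We record two properties of $B$ that are immediate from \eqref{eq:B}. For $1\le k<m$,
\begin{equation}\label{eq:flood}
B_i(D+ne_k)\text{ is affine in }f_i\text{ for }0\le i\le k+1,\qquad B_i(D+ne_k)=B_i(D)\text{ for }i\ge k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
The family $B$ satisfies (P1) because each function $p\mapsto-(1-p/f_q)^+$ is concave and nondecreasing. A request $(j,s)$ affects only the terms of \eqref{eq:B} with $k<q\le j$, each by at most $s\Delta_q$, and this gives (P2).

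Since $\bar g$ is nonincreasing in $D$, the family $\min\{B_k,\bar g\}$ is also a potential. Lowering its zeroth member to $\hat g$ preserves (P1). It preserves (P2) because $\hat g(D+se_j)\le\hat g(D)+sf_j$ by the definition of $\hat g$. So $W^0$ is a potential, and $W^0_m=\bar g$.

Now let $W$ be any potential with $W_0=\hat g$ and $W_m=\bar g$. By (P1) and (P2), the expression in \eqref{eq:bellman} is at most $W_k(D+se_k)\le W_k(D)$. Thus $\T W\le W$. Taking $s=0$ gives
\[
(\T W)_k\ge\pi_kW_{k+1}+(1-\pi_k)W_{k-1}\ge\pi_k(\T W)_{k+1}+(1-\pi_k)(\T W)_{k-1},
\]
so $\T W$ is concave in $f_k$. It is nondecreasing because it is concave and $(\T W)_k\le W_k\le\bar g=(\T W)_m$.

For (P2), let $0<k<m$. If $j\ne k$, then $p\mapsto(f_j-p)^+$ is affine on $[f_{k-1},f_{k+1}]$, so averaging (P2) for $W_{k-1}$ and $W_{k+1}$ gives (P2) for $(\T W)_k$. If $j=k$, then raising $D_k$ only shrinks the set of demands over which the supremum is taken. Hence $\T W$ is a potential. Both properties pass to the limit $V$.

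The target $\gamma\,\Opt$ has $\hat g=\gamma B_0$ and $\bar g=\gamma B_m$. As $\gamma B$ is a potential, $\T(\gamma B)\le\gamma B$. By \eqref{eq:flood}, the choice $s=n$ gives equality. So $\gamma B$ is the fixed point of $\T$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:interval}}\label{app:interval}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Write $V=V^S$. For a demand $E$, let $S_E=\{a\in S:E\le U^a\}$. Write $E\preceq E'$ if $E\le E'$ and $S_E=S_{E'}$.

We first show that $E\preceq E'$ implies $V_k(E)\le V_k(E')$ for all $k$. This monotonicity holds for $W^0$ by \eqref{eq:B} and \eqref{eq:boxpay}. It is preserved by $\T$. Indeed, the vector $(E+se_k)\vee E'$ has the form $E'+s'e_k$, and its set of reachable boxes is $S_{E+se_k}\cap S_{E'}=S_{E+se_k}$. Hence $E+se_k\preceq E'+s'e_k$. The claim follows in the limit.

Now fix $k<m$ and let $E=D^{(k)}$. Then $D\preceq E$, and the two differ only in classes up to $k$. Monotonicity and (P2) give $V_k(E)=V_k(D)$ and $V_{k+1}(E)=V_{k+1}(D)$. Deleting a box lowers the target, so $V_i(E)\ge z_{ki}$ for all $i\le k$, with equality at $i=0$. By concavity, the left side of \eqref{eq:rec} is at least the right side.

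For the converse, let $i\le k$ be the largest index with $V_i(E)=z_{ki}$. Take $i<q\le k$ and consider a choice $s>0$ in the equation $V_q(E)=(\T V)_q(E)$. There are two cases.
\begin{itemize}
\item $U^a_q=\infty$ for all $a\in S$. Then $E_q\ge n$ and $E_q\ge L^a_q$ for all $a\in S$. So $g^S(E'+se_q)=g^S(E')$ for all $E'\ge E$, and the choice $s$ has the same value as the choice $0$.
\item $E_q=U^a_q$ for some $a\in S$. Then $V(E+se_q)=V^{S\setminus\{a\}}(E+se_q)$, so the choice $s$ has value at most $V_q^{S\setminus\{a\}}(E)\le z_{kq}<V_q(E)$.
\end{itemize}
In both cases the supremum is attained at $s=0$, which means that $V(E)$ has no kink at $f_q$. Thus $V(E)$ is affine on $[f_i,f_{k+1}]$, and this $i$ gives equality in \eqref{eq:rec}.

Let $t_K$ be the cost of computing all of $V_0^S(D),\dots,V^S_m(D)$ when $|S|\le K$. Running sums give $t_0=O(m)$, and the recursion gives $t_K\le Km\,t_{K-1}+O(Km^2)$. Hence $t_K=O(K!\,m^{K+1})$.
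\end{proof}

\section{Missing Proofs from Section~\ref{sec:robust}}\label{app:robust}

Throughout this appendix $W$ is given by \eqref{eq:smooth}. We begin with the main step.

\begin{lemma}\label{lem:key}
If $D'=D+se_j$ and $k\ge j$, then $W_k(D')\le W_k(D)$.
\end{lemma}

\begin{proof}
Unprimed quantities are evaluated at $D$ and primed ones at $D'$. Only indices $k\ge j$ occur in this proof. For these, $h_k$, $o_k$ and $B_k$ are the same at $D$ and $D'$. Put $\sigma=\xi'-\xi\ge0$ and $\delta_k=h_k-o_k$.

\emph{Step 1: subtracting the flood value.} Let $\Gamma_k=W_k-\gamma B_k$ and $\zeta_{ki}=z_{ki}-\gamma B_i(D+ne_k)$. By \eqref{eq:flood}, the recursion becomes
\begin{equation}\label{eq:Gamma}
\Gamma_m=(\delta_m-f_m\xi)^+,\qquad\Gamma_k=\max_{0\le i\le k}\{\mu_{ki}\Gamma_{k+1}+(1-\mu_{ki})\zeta_{ki}\}.
\end{equation}
By \eqref{eq:B}, we have $\zeta_{ki}=-b_{ki}$ for $i\ge1$ and $\zeta_{k0}=\max\{-b_{k0},\ \min\{\delta_k,0\},\ \delta_k-f_m\xi\}$, where
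\[
b_{ki}=\gamma\sum_{\max\{i,\ell\}<q\le k}\Delta_q\Big(1-\frac{f_i}{f_q}\Big)\big(n-D^{(k)}_{\ge q}\big)^+\ \ge0 .
\]
Terms with $q\le\ell$ vanish because $N_q=n$. The choice $i=k$ shows that $\Gamma_k\ge0$, and likewise $\Gamma_k'\ge0$. In passing from $D$ to $D'$, each count $D^{(k)}_{\ge q}$ with $q>\ell$ grows by $0$ or $\sigma$. If $\sigma=0$, nothing in \eqref{eq:Gamma} changes and we are done. So assume $\sigma>0$.

\emph{Step 2: the lottery.} Call $k$ \emph{critical} if $\delta_k\le0$. Define
\[
a_k=\sum_{q>k}(A_q-D_q)^+,\qquad\theta_k=\frac{\sigma}{\max\{\sigma,\ a_k-\xi\}},\qquad\rho_k=\max\{\theta_u:j\le u\le k,\ u\text{ critical}\},
\]
with $\rho_k=0$ if there is no such $u$. The numbers $\rho_k\in[0,1]$ are nondecreasing in $k$. We need two estimates.

First, for $\ell<q\le k$ we have $D^{(k)}_{\ge q}+a_k=\sum_{u\ge q}\max\{A_u,D_u\}\le n+\xi$. So $x=n-D^{(k)}_{\ge q}$ is at least $a_k-\xi$. It follows that $(x-\sigma)^+\ge(1-\theta_k)x^+$, because either $\theta_k=1$ or $\theta_kx\ge\sigma$. Therefore
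\begin{equation}\label{eq:est1}
b'_{ki}\ge(1-\rho_k)\,b_{ki}\qquad\text{for critical }k\text{ and all }i\le k .
\end{equation}

Second, if $u\le k$ is critical, then $o_k\ge o_u\ge h_u$, and so $\delta_k\le h_k-h_u\le f_ma_u$. This gives $\theta_u(\delta_k-f_m\xi)^+\le\theta_uf_m(a_u-\xi)^+\le f_m\sigma$. Maximizing over $u$, we obtain
\begin{equation}\label{eq:est2}
(\delta_k-f_m\xi')^+\le(1-\rho_k)(\delta_k-f_m\xi)^+\qquad\text{for all }k .
\end{equation}

\emph{Step 3: induction.} We show that $\Gamma'_k\le(1-\rho_k)\Gamma_k$ for $k=m,\dots,j$, which proves the lemma. The case $k=m$ is \eqref{eq:est2}. For $k<m$, the induction hypothesis and $\rho_{k+1}\ge\rho_k$ give $\Gamma'_{k+1}\le(1-\rho_k)\Gamma_{k+1}$.

If $k$ is critical, then $\zeta_{k0}=\max\{-b_{k0},\delta_k\}$ and $\zeta'_{k0}=\max\{-b'_{k0},\delta_k\}$. By \eqref{eq:est1} and $\delta_k\le(1-\rho_k)\delta_k$, we get $\zeta'_{ki}\le(1-\rho_k)\zeta_{ki}$ for every $i$. Now apply \eqref{eq:Gamma}.

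If $k$ is not critical, then $\zeta_{k0}=(\delta_k-f_m\xi)^+$ and $\zeta'_{k0}=(\delta_k-f_m\xi')^+$. The maximum defining $\Gamma'_k$ is attained at $i=0$, because $\mu_{ki}\le\mu_{k0}$ and $\zeta'_{ki}\le0\le\zeta'_{k0}$ for $i\ge1$. By \eqref{eq:est2}, $\zeta'_{k0}\le(1-\rho_k)\zeta_{k0}$. Again \eqref{eq:Gamma} completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We check that $W$ is a potential. For (P1), note that each $z_{ki}$ is nondecreasing in $k$. Let $0<k<m$, and let $i\le k-1$ attain the maximum defining $W_{k-1}$. Then
\[
\frac{W_k-W_{k-1}}{\Delta_k}=\frac{W_k-z_{k-1,i}}{f_k-f_i}\ge\frac{W_k-z_{ki}}{f_k-f_i}\ge\frac{W_{k+1}-W_k}{\Delta_{k+1}},
\]
where the last step rearranges $W_k\ge\mu_{ki}W_{k+1}+(1-\mu_{ki})z_{ki}$. So $W$ is concave in $f_k$. Every $z_{m-1,i}$ is at most $W_m$, so $W_{m-1}\le W_m$, and $W$ is nondecreasing.

For $k\ge j$, (P2) is Lemma~\ref{lem:key}. For $k<j$ we use downward induction on $k$. A request $(j,s)$ adds $se_j$ to $D^{(k)}$. It raises each of $\Opt(D^{(k)})$, $h_k$ and $o_k$ by at most $sf_j$, and it does not lower $\xi$. Together with (P2) for $B$, this shows that each $z_{ki}$ rises by at most $s(f_j-f_i)$. Hence the $i$th term in the definition of $W_k$ rises by at most
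\[
\mu_{ki}\,s(f_j-f_{k+1})+(1-\mu_{ki})\,s(f_j-f_i)=s(f_j-f_k).
\]

At $D=0$ we have $\xi=0$ and $\Opt(N^{(k)}\vee A)=\Opt(U)=\Opt(A)$. So \eqref{eq:smooth} coincides with \eqref{eq:rec} for the target $g_{\beta(A,\gamma),\gamma}$. Theorems~\ref{thm:main} and~\ref{thm:interval} give $W_0(0)=0$ and $W_1(0)\le nf_1$. By Lemma~\ref{lem:alg}, the algorithm is feasible and earns at least
\[
W_0(D)=z_{00}\ge\max\{\gamma\,\Opt(D),\ h_0-f_m\xi\}\ge\max\{\gamma\,\Opt(D),\ H-f_m\lambda(D,A)\}.
\]
Each of the $m$ steps of \eqref{eq:smooth} takes $O(m)$ operations.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:convex}}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Let $G$ be a graph on $\{1,\dots,\nu\}$ with independence number $\alpha(G)$, and let $\kappa\in(0,1/2]$. Take $n=1$, $m=4\nu+1$ and $f_k=(1-\kappa)^{-k}$ for $k\ge1$, so that $\Delta_k=\kappa f_k$ for $k\ge2$. Each vertex $v$ has a \emph{vertex class} $2v$ and a \emph{test class} $t(v)=2\nu+2v$. The advice is
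\[
\C=\big\{D\in[0,1]^m:\ D_{2u}+D_{2v}\le1\text{ for each edge }uv,\quad D_{2v}+D_{t(v)}\le1+D_{t(v)+1}\text{ for each }v\big\}.
\]
Define $\Phi(a)=1+4\nu\kappa-\nu\kappa^2+\kappa^2a/2$.

\begin{lemma}\label{lem:graph}
Let $\beta\in[0,1]$ and $\gamma=(1-\kappa/2)\beta$. The value of $g_{\beta,\gamma}$ satisfies $V_1(0)=f_1\,\beta\,\Phi(\alpha(G))$.
\end{lemma}

\begin{proof}
For a demand $D$, put $x_v=\min\{1,D_{2v}\}$. Call $v$ \emph{free} if $x_u+x_v\le1$ for all neighbors $u<v$. For $1\le k<m$ define
\[
r_k(D)=\begin{cases}
\beta&k\text{ odd},\\
\beta(1-\kappa+\kappa x_v)&k=2v,\ v\text{ free},\\
\gamma(1-\kappa+\kappa x_v)&k=2v,\ v\text{ not free},\\
\max\{\gamma,\ \beta(1-\kappa x_v)\}&k=t(v).
\end{cases}
\]
This function depends only on $D_1,\dots,D_k$, and it is nonincreasing in $D_1,\dots,D_{k-1}$. Let $\mathcal D_k$ be the set of demands that vanish above class $k$.

\emph{Step 1: $\hat g\le f_kr_k$ on $\mathcal D_k$.} We always have $\hat g\le\beta\,\Opt$. If some vertex is not free, then no $E\ge D$ lies in $\C$, and $\hat g(D)=\gamma\,\Opt(D)$. Since $\Opt(D)\le f_{k-1}+\Delta_k\min\{1,D_k\}$, this settles the odd classes and the vertex classes.

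Let $k=t(v)$ and $E\ge D$. If $E\notin\C$, then $g(E)-f\cdot(E-D)\le\gamma\,\Opt(D)\le\gamma f_k$. If $E\in\C$, we use $\Opt(E)\le f_{k-1}+\sum_{q\ge k}(f_q-f_{k-1})E_q$ and $E_k\le1-x_v+E_{k+1}$. Classes above $k+1$ cost at least as much as they add, so
\[
\beta\,\Opt(E)-f\cdot(E-D)\le\beta(f_k-\Delta_kx_v)+E_{k+1}\big[\beta(f_{k+1}+f_k-2f_{k-1})-f_{k+1}\big].
\]
The bracket is nonpositive because $f_k\le2f_{k-1}$. This proves the bound.

\emph{Step 2: revisiting classes does not help.} Let $u_m=\beta$, and for $D\in\mathcal D_k$ with $k<m$ let
\[
u_k(D)=\sup_{s\in\K}\{\kappa\,r_k(D+se_k)+u_{k+1}(D+se_k)\}.
\]
We show by downward induction that $V_k\le f_ku_k$ on $\mathcal D_k$. For $k=m$ this is $\bar g\le\beta f_m$.

Let $k<m$, $D\in\mathcal D_k$ and $E=D+se_k$. From $k-1$, the walk reaches $k$ before $0$ with probability $f_{k-1}/f_k$, and until then only classes below $k$ are raised. If it reaches $k$, the expected payoff from there is at most $V_k(D)$, by (P2). If it reaches $0$, the payoff is at most $f_kr_k(E)$, by Step 1 and the monotonicity of $r_k$. Hence $V_{k-1}(E)\le(f_{k-1}/f_k)V_k(D)+\Delta_kr_k(E)$. Substituting in $V=\T V$ gives
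\[
\Big(1-(1-\pi_k)\frac{f_{k-1}}{f_k}\Big)V_k(D)\le\sup_{E=D+se_k}\big\{\pi_kf_{k+1}u_{k+1}(E)+(1-\pi_k)\Delta_kr_k(E)\big\}.
\]
The coefficient on the left equals $\pi_kf_{k+1}/f_k$, and $(1-\pi_k)\Delta_k=\pi_k\Delta_{k+1}=\pi_k\kappa f_{k+1}$. This completes the induction. Unrolling $u_1(0)$, we obtain
\begin{equation}\label{eq:onepass}
V_1(0)/f_1\le\beta+\kappa\sup_D\sum_{k=1}^{m-1}r_k(D).
\end{equation}

\emph{Step 3: evaluating the bound.} Recall that $2\gamma=\beta(2-\kappa)$. Considering $x_v\le1/2$ and $x_v>1/2$ separately, we find that $r_{2v}+r_{t(v)}=2\gamma+\beta\kappa(x_v-\frac12)^+$ if $v$ is free, and $r_{2v}+r_{t(v)}\le2\gamma$ otherwise. The free vertices with $x_v>1/2$ form an independent set. There are $2\nu$ odd classes below $m$, so the right side of \eqref{eq:onepass} is at most
\[
\beta+\kappa\big(2\nu\beta+2\nu\gamma+\beta\kappa\,\alpha(G)/2\big)=\beta\,\Phi(\alpha(G)).
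\]

\emph{Step 4: a matching adversary.} Let $J$ be a maximum independent set. Let $D_{2v}=\mathbf 1(v\in J)$, and let all other coordinates of $D$ be $1$. The adversary sends $D_k$ on its first visit to $k$, and nothing else.

The highest class visited is $k<m$ with probability $f_1/f_k-f_1/f_{k+1}=\kappa f_1/f_k$. The final demand is then $D$ truncated above class $k$. It lies in $\C$ unless $k=t(v)$ with $v\in J$, and in every case the target there equals $f_kr_k(D)$. With probability $f_1/f_m$ the walk reaches $m$, and the payoff is at least $g(D)=\beta f_m$. So $V_1(0)/f_1\ge\beta+\kappa\sum_kr_k(D)=\beta\,\Phi(\alpha(G))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a threshold $a\in[0,\nu]$, set $\beta=1/\Phi(a)$ and $\gamma=(1-\kappa/2)\beta$. We have $1/c(F)=1+4\nu\kappa$ and $(1-\kappa/2)(1+4\nu\kappa)<\Phi(a)$, so $\gamma<c(F)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:graph}, for $\epsilon\in[0,1)$ the target $(1-\epsilon)g_{\beta,\gamma}$ is achievable if and only if $1-\epsilon\le\Phi(a)/\Phi(\alpha(G))$. In particular, $g_{\beta,\gamma}$ is achievable if and only if $\alpha(G)\le a$.

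(1) Take $\kappa=1/(8\nu)$ and an integer $a$. Then $f_m/f_1\le(1-4\nu\kappa)^{-1}=2$, and $\Phi\le3/2$ on $[0,\nu]$. If $\alpha(G)\ge a+1$, then $\Phi(a)/\Phi(\alpha(G))\le1-\kappa^2/3$. So the $\epsilon$-frontier problem with $\epsilon=\kappa^2/4$ decides the independent set problem.

(2) \citet{hastad2001some} proved that, for every $\eta>0$, it is NP-hard to distinguish satisfiable formulas with exactly three literals per clause from those in which at most a fraction $7/8+\eta$ of the clauses can be satisfied. Form the usual graph with a vertex for each occurrence of a literal, joining two occurrences that share a clause or contradict each other. Its independence number is the largest number of simultaneously satisfiable clauses. Hence it is NP-hard to distinguish $\alpha(G)=\nu/3$ from $\alpha(G)\le0.3\nu$.

Take $\kappa=1/2$ and $a=0.3\nu$. Then $\Phi(\nu/3)-\Phi(a)=\nu/240$ and $\Phi(\nu/3)\le3\nu$. Thus $\Phi(a)/\Phi(\nu/3)\le1-1/720<1-10^{-3}$.

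(3) Use the instance from part (1), and let $\beta^*=\beta(\C,\gamma)$. Then $\beta^*\ge\beta$ if and only if $\alpha(G)\le a$. It therefore suffices to show that a Pareto-optimal algorithm sells exactly $w=\beta^*$ to an initial request $(1,1)$. Since $e_1\in\C$, we have $w\ge\beta^*$, which settles the case $\beta^*=1$.

Otherwise, let $V$ be the value of $g=g_{\beta^*,\gamma}$. By continuity in $\beta$, we have $V_1(0)=f_1$. The only constraint of $\C$ on $D_1$ is $D_1\in[0,1]$, so replacing $D$ by $D\vee e_1$ lowers none of $g$, $\hat g$ and $\bar g$. Hence $V_1(e_1)\ge V_1(0)$, and (P2) gives $V_1(e_1)=f_1$.

In the equation $V_1(e_1)=(\T V)_1(e_1)$, any choice $s>0$ makes $\C$ unreachable and has value at most $\gamma f_1/c(F)<f_1$. So $\pi_1V_2(e_1)+(1-\pi_1)V_0(e_1)=f_1$. After the first sale, $R+yf_1=f_1$, while $R\ge V_0(e_1)$ and $R+yf_2\ge V_2(e_1)$ by Lemma~\ref{lem:upper}. Averaging shows that both inequalities are tight. Since $\beta^*\ge c(F)>\gamma$, we conclude that $wf_1=R=\hat g(e_1)=\beta^*f_1$.
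\end{proof}

\subsection{Proof of Theorem~\ref{thm:ptas}}\label{app:ptas}

\begin{proof}
\emph{Step 1: merging fares.} Select $f_m$, and then repeatedly select the largest fare in $F$ that is at most $1-\epsilon$ times the last one selected. Call the selected fares $p_1<\dots<p_d$, and put $p_0=0$. Class $j$ has \emph{level} $k$ if $p_{k-1}<f_j\le p_k$. Its rounded fare is then $\tilde f_j=p_k$, so that $(1-\epsilon)\tilde f_j\le f_j\le\tilde f_j$. For each level $k$,
\[
\epsilon\le1-p_{k-1}/p_k\le\sum_{j\text{ of level }k}\Delta_j/f_j .
\]
Summing over $k$ gives $d\le1/(\epsilon\,c(F))$.

We keep the function $g$ but count revenue at the rounded fares. The proofs of Lemmas~\ref{lem:upper}--\ref{lem:potential} and Theorem~\ref{thm:main} are unchanged when several classes share a fare, with the following conventions. The walk moves on the levels. At level $k$ the adversary adds any nonnegative vector supported on the classes of that level. The function $\hat g$ uses $\tilde f$, the potential $B$ is evaluated at the level totals, and the bound in (P2) is $s(\tilde f_j-p_k)^+$. Below, $V$ and $W^T$ refer to this setting.

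\emph{Step 2: truncating the walk.} Start at level $1$ with zero demand, and let $M$ be the highest level ever visited. At any time, the position $k$ and the demand $D$ satisfy $W^0_k(D)\le B_M(D)=B_M(0)\le n\,d\,p_M$. As payoffs are nonnegative,
\[
W^T_1(0)\le V_1(0)+nd\,\E[p_M\mathbf 1(\tau>T)]\le V_1(0)+\frac{nd}{T}\,\E[p_M\tau].
\]
Let $Y_k$ be the number of visits to a level $0<k<d$. From $k$, the walk steps down with probability at least $1-p_k/p_{k+1}\ge\epsilon$. It then never returns with probability $1-p_{k-1}/p_k\ge\epsilon$. So $\E Y_k\le\epsilon^{-2}$ from any starting level, and $\E Y_k\le\epsilon^{-2}p_1/p_k$ from level $1$.

Fix a level $q$, and split $\E[Y_k\mathbf 1(M\ge q)]$ at the first visit to $q$. Visits to $k$ from that time on contribute at most $(p_1/p_q)\epsilon^{-2}$. Each earlier visit to $k$ is followed by a visit to $q$ with probability at most $p_k/p_q$, so these also contribute at most $(p_1/p_q)\epsilon^{-2}$. Therefore
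\[
\E[p_M\tau]\le\sum_{q=1}^d\sum_{k=1}^{d-1}p_q\,\E[Y_k\mathbf 1(M\ge q)]\le2d^2p_1\epsilon^{-2}.
\]
With $T=\lceil2d^3\epsilon^{-3}\rceil=O(\epsilon^{-6}c(F)^{-3})$, we get $W^T_1(0)\le V_1(0)+\epsilon np_1$.

\emph{Step 3: the procedure.} Compute $W^T_1(0)$. If it exceeds $(1+\epsilon)np_1$, then $V_1(0)>np_1$. So $g$ is not achievable at the rounded fares, nor at the true fares, which are no larger.

Otherwise, $W=(1-\epsilon)W^T$ is a potential with $W_0(0)=0$ and $W_1(0)\le np_1$. By Lemma~\ref{lem:alg}, Algorithm~\ref{alg:main} earns at least $(1-\epsilon)g$ at the rounded fares, and hence at least $(1-\epsilon)^2g$ at the true ones.

\emph{Step 4: evaluating $W^T_k(D)$.} The first $T$ steps of the walk form a binary tree with at most $2^T$ leaves. A strategy assigns a nonnegative vector to each internal node, and the demand $D'$ at each leaf is affine in these vectors. The payoff at a leaf is the supremum, over $a\in[K]$ and $E\in\C_a$ with $E\ge D'$, of
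\[
\beta_a\Opt(E)-\tilde f\cdot(E-D'),\qquad\beta_a\Opt(E),\qquad\text{or}\qquad\min\{B_i(D'),\ \beta_a\Opt(E)\},
\]
according to whether the leaf is at level $0$, at level $d$, or at an interior level $i$. These expressions are concave and piecewise linear in $(D',E)$, and each can be represented with $O(m)$ auxiliary variables and inequalities.

Once an index $a$ is fixed for every leaf, maximizing the expected payoff is thus a linear program of the stated size. The value $W^T_k(D)$ is the largest optimum among the feasible ones of these at most $K^{2^T}$ programs. Each decision needs at most $m$ such values.
\end{proof}

\end{document}
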